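\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fh{\mathfrak{h}}
\def\cO{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}

\title[Entirety of cuspidal Kac--Moody Eisenstein series]{A short proof of the entirety of cuspidal Eisenstein series on Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carbone, Lee and Liu proved that a Kac--Moody Eisenstein series induced from an unramified cusp form on the finite-dimensional Levi subgroup of a maximal parabolic subgroup is entire, at almost every point over the fundamental chamber, when the parabolic subgroup has their Property RD. We give a short and elementary proof. It does not use Property RD, and it applies at every point over the interior of the Tits cone.
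\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a reductive group, an Eisenstein series attached to a maximal parabolic subgroup converges in a half-plane, and its continuation, due to Langlands \cite{La}, may have poles. Garland \cite{G04,G06} established the convergence of the analogous series on loop groups. There the series induced from cusp forms turn out to converge for all values of the spectral parameter. This was found by Braverman and Kazhdan \cite{BK} over function fields, and by Garland, Miller and Patnaik \cite{GMP} over $\Q$.

Carbone, Lee and Liu extended the entirety theorem first to symmetric hyperbolic groups of rank 2 \cite{CLL1}, and then to symmetrizable groups with a parabolic subgroup satisfying a combinatorial condition \cite{CLL2}. The latter result rests on the almost everywhere convergence of Borel Eisenstein series, proved by the same authors with Garland and Miller \cite{CGLLM}. Everywhere convergence is obtained in \cite{CGLLM} under a further condition on the root system, and in \cite{LLO} over function fields. The purpose of this paper is to prove the main theorem of \cite{CLL2} by a direct argument, which needs none of these conditions or convergence theorems.

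To be precise, let $G=UA^+K$ be the real representation-theoretic Kac--Moody group of a nonsingular symmetrizable generalized Cartan matrix which is not of finite type, and let $\Gamma$ be its arithmetic subgroup. Write $A_{\mathcal C}\subset A_{\mathfrak C}$ for the images in $A^+$ of the open fundamental chamber and of the interior of the Tits cone. Let $P=P_\theta$ be a standard maximal parabolic subgroup with finite-dimensional Levi subgroup $M$, and let $L$ be the derived subgroup of $M$. To an unramified (that is, right $(L\cap K)$-invariant) cusp form $f$ on $L$ one attaches the Eisenstein series $E_f(s,g)$ of \eqref{def-E}. Our main theorem is the following.

\begin{theorem}\label{main}
Let $f$ be an unramified cusp form on $(\Gamma\cap L)\backslash L$. For every $g\in\Gamma UA_{\mathfrak C}K$, the series $E_f(s,g)$ converges absolutely and uniformly for $s$ in compact subsets of $\C$. In particular it is an entire function of $s$.
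\end{theorem}

This contains \cite[Theorem 1.1]{CLL2}, which gives entirety for $g\in U\mathfrak SK$ outside a set of measure zero, where $\mathfrak S\subset A_{\mathcal C}$ is compact, provided that $P$ has \emph{Property RD}. In the notation of Section \ref{sec:eis}, that property asks for a constant $D>0$ such that
\begin{equation}\label{RD}
\la D\varpi_P+\rho_M,\alpha^\vee\ra\le0
\end{equation}
whenever $\alpha>0$ and $w^{-1}\alpha<0$ for some $w$ of minimal length in its coset $W_\theta w$.

Our proof rests on one inequality (Lemma \ref{basic}), which expresses the fact that a nonzero lattice vector has norm at least $1$. The main idea is to apply it to $\gamma^{-1}$ as well as to $\gamma\in\Gamma$. This has two consequences. First, the central part of the Iwasawa component of $\gamma g$ is bounded in terms of its part in $L$ (Lemma \ref{centre}). Rapid decay then bounds $E_f(s,g)$, term by term, by a Borel Eisenstein series whose parameter is as large as we please. Second, for suitable $g$ every point $\gamma g$ can be led back to $g$ by successive $SL_2(\Z)$-reductions. For a large parameter, this bounds the Borel series by a geometric series (Proposition \ref{conv}). We thus dispense with the measure on $(\Gamma\cap U)\backslash U$, the constant term and the Gindikin--Karpelevich formula, Looijenga's lemma, the Eisenstein series on $M$, and the study of inversion sets. Apart from the basic structure of $G$, we quote only reduction theory and the rapid decay of cusp forms on the finite-dimensional group $L$.

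Several ingredients have earlier sources. The plan of comparing the central and semisimple Iwasawa components and then using the decay of $f$ is that of \cite{GMP}, followed in \cite{CLL1,CLL2}. Estimates like the first inequality of Lemma \ref{basic} go back to Garland; compare \cite[Lemma 3.2 and (3.25)]{GMP}. Playing $\gamma$ against $\gamma^{-1}$ is familiar from proofs of the Siegel property in classical reduction theory \cite{Bo}. Successive rank one reduction is also classical, and underlies the algorithm of \cite{LLL}. The second sign in \eqref{signs} is equivalent to \cite[Lemma 4.5]{CLL2}; we prove it again.

Section \ref{sec:KM} fixes notation and proves the inequality. Sections \ref{sec:eis} and \ref{sec:hol} treat convergence and holomorphy, and Section \ref{sec:ex} gives two examples.

\section{Kac--Moody groups and an Iwasawa inequality}\label{sec:KM}

\subsection{Kac--Moody groups}
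We work with the groups of \cite[\S2]{CLL2}. The facts collected here are standard; see \cite{CG,K,Ku}.

Let $\mathsf A$ be a nonsingular symmetrizable generalized Cartan matrix indexed by $I=\{1,\dots,r\}$, whose real Kac--Moody algebra $\mathfrak g$ is infinite-dimensional. We denote the Chevalley generators by $e_i,f_i$, the simple roots and coroots by $\alpha_i,\alpha_i^\vee$, and the Weyl group by $W$. The Cartan subalgebra $\fh=\bigoplus_i\R\alpha_i^\vee$ has a nondegenerate $W$-invariant symmetric form $(\cdot|\cdot)$ such that $(\alpha_i^\vee|\cdot)$ is a positive multiple of $\alpha_i$ for each $i$. Put
\[
\mathcal C=\{X\in\fh:\la\alpha_i,X\ra>0,\ i\in I\},
\]
and let $\mathfrak C$ be the interior of the Tits cone $W\overline{\mathcal C}$.

Fix a regular dominant integral weight $\Lambda$. Let $V$ be the real irreducible $\mathfrak g$-module with highest weight $\Lambda$ and highest weight vector $v$. For $w\ne1$, the difference $\Lambda-w\Lambda$ is a nonempty sum of simple roots. Hence
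\begin{equation}\label{dom}
\la\Lambda,wX\ra\le\la\Lambda,X\ra\qquad(X\in\overline{\mathcal C},\ w\in W),
\end{equation}
and consequently
\begin{equation}\label{tits}
\sup_{w\in W}\,\la\Lambda,wX\ra<\infty\qquad(X\in\mathfrak C).
\end{equation}

Let $\mathcal U_\Z$ be the usual $\Z$-form of the enveloping algebra. The lattice $V_\Z=\mathcal U_\Z v$ is the direct sum of its intersections with the weight spaces, the top one being $\Z v$. By \cite[Theorem 11.7]{K}, $V$ has a positive definite inner product for which $\|v\|=1$, the weight spaces are orthogonal, and $e_i$ is adjoint to $f_i$. It takes integer values on $V_\Z$, because $\mathcal U_\Z$ is stable under adjoints. So nonzero vectors of $V_\Z$ have norm at least $1$.

Exponentiating $e_i$ and $f_i$ gives homomorphisms $\varphi_i:SL_2(\R)\to\mathrm{Aut}(V)$. The group $G$ is the completion, as in \cite[\S5]{CG}, of the group generated by their images. Its subgroup $K$ is generated by the $\varphi_i(SO(2))$, and so acts by isometries. The group $\Gamma$ is the stabilizer of $V_\Z$ in $G$; it contains each $\varphi_i(SL_2(\Z))$. Let $B=UA$ be the Borel subgroup, where $A$ is the torus and $U$ is the closure of the group generated by the positive real root groups. If $u\in U$ and $y\in V$ has weight $\mu$, then $uy-y$ is a sum of vectors of weights $\nu>\mu$. Here $\nu>\mu$ means that $\nu-\mu$ is a nonempty sum of simple roots. With $A^+=\exp\fh$, we have the Bruhat and Iwasawa decompositions \cite{CG,DGH}
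\[
G=\bigsqcup_{w\in W}BwB,\qquad G=UA^+K,
\]
the latter with unique factors. Write $a(g)=e^{H(g)}$, with $H(g)\in\fh$, for the $A^+$-factor of $g$, and put $A_{\mathfrak C}=\exp\mathfrak C$. Elements of $\Gamma_B:=\Gamma\cap B$ have diagonal entries $\pm1$, so $H$ is a function on $\Gamma_B\backslash G/K$.

Suppose that the simple reflections indexed by $J\subset I$ generate a finite group $W_J$. Then the $\varphi_i(SL_2(\R))$, $i\in J$, generate a finite-dimensional real Chevalley group $L_J$. It normalizes the pro-unipotent radical $N_J$ of $P_J=BW_JB$, and the Levi decomposition gives
\begin{equation}\label{levi}
P_J=BL_J,\qquad U=N_J\rtimes(U\cap L_J).
\end{equation}

\subsection{The inequality}

\begin{lemma}\label{basic}
Let $\gamma\in\Gamma\cap BwB$. For every $g\in G$,
\begin{equation}\label{two}
\la\Lambda,H(\gamma g)\ra\le\la\Lambda,wH(g)\ra
\qquad\text{and}\qquad
\la\Lambda,H(g)\ra\le\la\Lambda,w^{-1}H(\gamma g)\ra .
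\end{equation}
Moreover, if $g\in UA^+$ and $Y\in\mathcal C$, then
\begin{equation}\label{shift}
\la\Lambda,H(\gamma ge^Y)\ra\ge\la\Lambda,H(\gamma g)\ra+\la\Lambda,wY\ra .
\end{equation}
\end{lemma}

\begin{proof}
Since $U$ fixes $v$ and $K$ preserves norms, $a(x)^{-\Lambda}=\|x^{-1}v\|$ for all $x\in G$. The vector $\gamma^{-1}v$ lies in $V_\Z\cap Bw^{-1}Bv$. Hence all its weights are $\ge w^{-1}\Lambda$, and its component of weight $w^{-1}\Lambda$ is a nonzero lattice vector. Write $g=uak$. The vector $y=u^{-1}\gamma^{-1}v$ has the same two properties, so
\[
a(\gamma g)^{-\Lambda}=\|a^{-1}y\|\ge a^{-w^{-1}\Lambda}.
\]
This is the first inequality in \eqref{two}. The second is the first, applied to $(\gamma^{-1},\gamma g)$ in place of $(\gamma,g)$. Finally, if $k=1$ and $Y\in\mathcal C$, the condition on the weights of $y$ gives
\[
a(\gamma ge^Y)^{-\Lambda}=\|e^{-Y}a^{-1}y\|\le e^{-\la w^{-1}\Lambda,Y\ra}\,\|a^{-1}y\|,
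\]
which is \eqref{shift}.
\end{proof}

From \eqref{tits} and the first inequality in \eqref{two} we get
\begin{equation}\label{bounded}
\sup_{\gamma\in\Gamma}\,\la\Lambda,H(\gamma g)\ra<\infty\qquad(g\in UA_{\mathfrak C}K).
\end{equation}

\section{Kac--Moody Eisenstein series}\label{sec:eis}

\subsection{Definition of the cuspidal series}
Let $\theta\subset I$ be the complement of one index, and assume that $W_\theta$ is finite. Let $\alpha_P$ and $\varpi_P$ be the simple root and the fundamental weight of the missing index. Write $P$, $L$, $N$ for $P_\theta$, $L_\theta$, $N_\theta$. Let $\rho_M$ be half the sum of the positive roots of $M=LA$, and put $\rho_P=\rho-\rho_M$, where $\rho$ is the Weyl vector. Set
\[
\fh_\theta=\bigoplus_{i\in\theta}\R\alpha_i^\vee,\qquad Z=\sum_{w\in W_\theta}w\alpha_P^\vee .
\]
As $Z$ is fixed by $W_\theta$, we have $\la\alpha_i,Z\ra=0$ for $i\in\theta$. Thus $\fh=\fh_\theta\oplus\R Z$ is an orthogonal decomposition, and $\exp(\R Z)$ commutes with $L$. (This group is called $H^+$ in \cite{CLL2}.) By \eqref{levi} and the Iwasawa decompositions of $G$ and $L$, each $x\in G$ has the form
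\begin{equation}\label{decomp}
x=n\,l\,e^{tZ}k\qquad(n\in N,\ l\in L,\ t\in\R,\ k\in K),
\end{equation}
where $t$ and $l(L\cap K)$ are determined by $x$. Moreover $H(x)=H(l)+tZ$ and $H(l)\in\fh_\theta$.

For an unramified cusp form $f$ on $(\Gamma\cap L)\backslash L$ and $s\in\C$, put
\begin{equation}\label{def-E}
\Phi_s(x)=e^{t\la s\varpi_P+\rho_P,Z\ra}f(l),\qquad
E_f(s,g)=\sum_{\gamma\in(\Gamma\cap P)\backslash\Gamma}\Phi_s(\gamma g).
\end{equation}
This is the series of \cite{CLL2}. Our argument applies to any choice of coset representatives, since the only invariance of $\Phi_s$ that it uses is left invariance under $\Gamma\cap L$.

\subsection{Convergence of the Borel series by descent}\label{descent}
We shall need the Borel Eisenstein series to converge for just one value of the parameter, which may depend on $g$.

\begin{proposition}\label{conv}
For every $g\in UA_{\mathfrak C}K$ there exists $\sigma>0$ such that
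\[
\sum_{\gamma\in\Gamma_B\backslash\Gamma}a(\gamma g)^{\sigma\Lambda}<\infty .
\]
\end{proposition}

We start in rank one. For $i\in I$ put $\Gamma_i=\Gamma\cap P_{\{i\}}$. The sets $\Gamma_B\backslash\Gamma_ix$, $x\in G$, form a partition of $\Gamma_B\backslash G$, and we call them \emph{$i$-classes}.

\begin{lemma}\label{rankone}
There exists $\tau>0$ such that, for every $i\in I$, every $i$-class $\cO$ contains a point $x_\cO$ with
\begin{equation}\label{tail}
\sum_{x\in\cO,\ a(x)^{\alpha_i}\le1/5}a(x)^{\tau\Lambda}\ \le\ \frac1{2r}\,a(x_\cO)^{\tau\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $(c,d)$ is the bottom row of $\delta\in SL_2(\R)$, and $m=\la\Lambda,\alpha_i^\vee\ra\ge1$.

We first check that $\Gamma_i=\Gamma_B\,\varphi_i(SL_2(\Z))$. By \eqref{levi}, any $\gamma\in\Gamma_i$ lies in $B\varphi_i(\delta)$ for some $\delta$. The lattice vector $\gamma^{-1}v$ is then a nonzero multiple of $\sum_{j=0}^m(-c)^jd^{m-j}f_i^jv/j!$, so $d=0$ or $c/d\in\Q$. Hence some $\delta'\in SL_2(\Z)$ has bottom row proportional to $(c,d)$, and $\gamma\varphi_i(\delta')^{-1}\in\Gamma_B$.

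By \eqref{levi} again, any $x\in G$ can be written as $n\varphi_i(p)e^Xk$ with $n\in N_{\{i\}}$, $p\in SL_2(\R)$, $X\in\ker\alpha_i$ and $k\in K$. Let $z=p\cdot\sqrt{-1}$, a point of the upper half-plane. Multiplying $x$ on the left by $\varphi_i(\delta)$ conjugates $n$ and replaces $p$ by $\delta p$. So the Iwasawa decomposition of $SL_2(\R)$ gives
\begin{equation}\label{sl2}
a(\varphi_i(\delta)x)^{\alpha_i}=\frac{\operatorname{Im}z}{|cz+d|^2},\qquad
a(\varphi_i(\delta)x)^{\Lambda}=\frac{a(x)^\Lambda}{|cz+d|^{m}} .
\end{equation}

Choose $x_\cO$ so that its point $z$ lies in the standard fundamental domain of $SL_2(\Z)$. Then $\operatorname{Im}z\ge\sqrt3/2$ and $|cz+d|^2\ge c^2-|cd|+d^2\ge(c^2+d^2)/2$. Every point of $\cO$ has the form $\Gamma_B\varphi_i(\delta)x_\cO$ with $\delta\in SL_2(\Z)$, and is determined by $(c,d)$. If it occurs in the sum \eqref{tail}, then $|cz+d|^2\ge5\sqrt3/2>4$ by \eqref{sl2}. For $\tau\ge3$ that sum is therefore at most
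\[
a(x_\cO)^{\tau\Lambda}\cdot2^{3-\tau}\sum_{(c,d)\in\Z^2\setminus\{0\}}\Big(\frac{c^2+d^2}2\Big)^{-3/2}.
\]
The last series converges, so any sufficiently large $\tau$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
We may assume that $g\in UA^+$. Define $\Lambda^\sharp\in\fh$ by $(\Lambda^\sharp|\cdot)=\Lambda$. It lies in $\mathcal C$, since $\Lambda$ is regular dominant. Choose a multiple $H_0$ of $\Lambda^\sharp$ so large that
\[
Y:=H_0-H(g)\in\mathcal C\qquad\text{and}\qquad\la\alpha_i,H_0\ra\ge\log5\quad(i\in I).
\]
We first treat the point $g_0=ge^Y$, for which $H(g_0)=H_0$.

Let $\gamma\in\Gamma\cap BwB$ with $w\ne1$. The form $(\cdot|\cdot)$ is symmetric and $W$-invariant, so $\la\Lambda,wH_0\ra=\la\Lambda,w^{-1}H_0\ra$. Adding the two inequalities \eqref{two} for $g_0$, we obtain
\[
\la\Lambda-w\Lambda,\ H(\gamma g_0)+H_0\ra\le0 .
\]
Since $\Lambda-w\Lambda$ is a nonempty sum of simple roots, it follows that
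\begin{equation}\label{low}
a(\gamma g_0)^{\alpha_i}\le e^{-\la\alpha_i,H_0\ra}\le1/5\qquad\text{for some }i\in I.
\end{equation}

Fix $\tau$ and the points $x_\cO$ as in Lemma \ref{rankone}, and give each $x\in\Gamma_B\backslash\Gamma g_0$ the \emph{mass} $a(x)^{\tau\Lambda}$. For each $x\neq\Gamma_Bg_0$ choose $i$ as in \eqref{low}, and define the \emph{parent} of $x$ to be $x_\cO$, where $\cO$ is the $i$-class of $x$. A point belongs to one $i$-class for each of the $r$ indices $i$. So by \eqref{tail} its children together have at most half of its mass. In particular, passing to the parent at least doubles the mass. Masses are bounded by \eqref{bounded}, so every chain of parents ends, necessarily at $\Gamma_Bg_0$. The $j$-th generation of descendants of $\Gamma_Bg_0$ has total mass at most $2^{-j}a(g_0)^{\tau\Lambda}$. Hence
\begin{equation}\label{geom}
\sum_{\gamma\in\Gamma_B\backslash\Gamma}a(\gamma g_0)^{\tau\Lambda}\le2\,a(g_0)^{\tau\Lambda}.
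\end{equation}

We now return to $g$. As $\mathfrak C$ is an open cone containing $H(g)$, we have $qH(g)-Y\in\mathfrak C$ for some $q>0$. By \eqref{tits} and \eqref{two} there is a constant $C$ such that
\[
\la\Lambda,wY\ra\ge q\la\Lambda,wH(g)\ra-C\ge q\la\Lambda,H(\gamma g)\ra-C
\]
for all $w\in W$ and $\gamma\in\Gamma\cap BwB$. Then \eqref{shift} gives $a(\gamma g)^{(q+1)\Lambda}\le e^Ca(\gamma g_0)^\Lambda$. By \eqref{geom}, the proposition holds with $\sigma=(q+1)\tau$.
\end{proof}

\section{Holomorphy of the cuspidal series}\label{sec:hol}

We begin with two signs:
\begin{equation}\label{signs}
\la\Lambda,Z\ra>0,\qquad\la\alpha_P,Z\ra<0 .
\end{equation}
The first holds because $Z$ is a sum of positive coroots. For the second, recall that the form $(\cdot|\cdot)$ is positive definite exactly in finite type \cite[Proposition 4.9]{K}. Thus it is positive definite on $\fh_\theta$, while on the orthogonal sum $\fh=\fh_\theta\oplus\R Z$ it is nondegenerate but not positive definite. Therefore $0>(Z|Z)=|W_\theta|\,(\alpha_P^\vee|Z)$, as required. This is the only place where we use that $\mathfrak g$ is infinite-dimensional.

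For $X\in\fh_\theta$ put $|X|=(X|X)^{1/2}$. The next lemma takes the place of Property RD.

\begin{lemma}\label{centre}
Let $g\in UA_{\mathfrak C}K$. There is a constant $C$ with the following property: if $\gamma\in\Gamma$ and $H(\gamma g)=X+tZ$ with $X\in\fh_\theta$, then
\[
|t|\le C(1+|X|).
\]
\end{lemma}

\begin{proof}
We let $C$ denote constants independent of $\gamma$. By \eqref{bounded}, $\la\Lambda,X\ra+t\la\Lambda,Z\ra$ is bounded above. Since $\la\Lambda,Z\ra>0$, we get $t\le C(1+|X|)$.

For the lower bound, let $X^+$ be the $W_\theta$-conjugate of $X$ with $\la\alpha_i,X^+\ra\ge0$ for all $i\in\theta$. Then $|X^+|=|X|$, and $X^++tZ$ is $W_\theta$-conjugate to $H(\gamma g)$. If $\la\alpha_P,X^++tZ\ra<0$, then $-t\le C|X|$ because $\la\alpha_P,Z\ra<0$. Otherwise $X^++tZ\in\overline{\mathcal C}$. In that case, with $\gamma\in BwB$, the second inequality in \eqref{two} and \eqref{dom} give
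\[
\la\Lambda,H(g)\ra\le\la\Lambda,w^{-1}H(\gamma g)\ra\le\la\Lambda,X^+\ra+t\la\Lambda,Z\ra,
\]
and so $-t\le C(1+|X|)$.
\end{proof}

We use two classical facts about the Chevalley group $L$. By reduction theory, there is a Siegel set $\mathfrak S_L\subset L$ such that $L=(\Gamma\cap L)\mathfrak S_L$ (\cite{Bo}, \cite[I.2.1]{MW}). On this set a cusp form $f$ decays rapidly \cite[I.2.18]{MW}, that is,
\begin{equation}\label{decay}
\sup_{l\in\mathfrak S_L}|f(l)|\,e^{R|H(l)|}<\infty\qquad\text{for every }R>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Right multiplication by an element of $\Gamma$ carries one set of representatives of $(\Gamma\cap P)\backslash\Gamma$ to another, so we may assume that $g\in UA_{\mathfrak C}K$. Take $\sigma$ from Proposition \ref{conv}, and let $\Omega\subset\C$ be compact.

For each representative $\gamma$ write $\gamma g=nle^{tZ}k$ as in \eqref{decomp}. Multiplying $\gamma$ on the left by an element of $\Gamma\cap L$ changes neither its coset nor $\Phi_s(\gamma g)$, so we may assume that $l\in\mathfrak S_L$. By Lemma \ref{centre} there is $R>0$, independent of $\gamma$ and of $s\in\Omega$, such that
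\[
\frac{|\Phi_s(\gamma g)|}{a(\gamma g)^{\sigma\Lambda}}
=|f(l)|\exp\Big(t\operatorname{Re}\la s\varpi_P+\rho_P,Z\ra-\sigma\la\Lambda,H(l)+tZ\ra\Big)
\le|f(l)|\,e^{R(1+|H(l)|)} .
\]
The right side is bounded, by \eqref{decay}. Our representatives lie in distinct cosets of $\Gamma_B$, so the sum of $a(\gamma g)^{\sigma\Lambda}$ over them is finite by Proposition \ref{conv}. Hence $E_f(s,g)$ converges absolutely and uniformly on $\Omega$. Each term is entire in $s$, and therefore so is the sum.
\end{proof}

\begin{remark}
The proof in \cite{CLL2} takes as given the almost everywhere convergence of the Borel series in the Godement range \cite[Corollary 3.4]{CGLLM}. That result yields the conclusion of Proposition \ref{conv} for almost every $g$, with $\sigma=3$. With the same input, then, one may skip \S\ref{descent}: the inequalities \eqref{two} and the present section already prove \cite[Theorem 1.1]{CLL2} without Property RD. The role of \S\ref{descent} is to make the proof self-contained and to remove the exceptional set. It does not give everywhere convergence of the Borel series in the whole Godement range.
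\end{remark}

\section{Examples of parabolic subgroups}\label{sec:ex}

In \cite{CLL2} the decay of $f$ is measured by the single linear form $\rho_M$, and this leads to the condition \eqref{RD}. Lemma \ref{centre} uses the norm on $\fh_\theta$ instead. The first example shows the difference.

\begin{ex}
Take the simply laced diagram with edges $12$, $23$, $34$, $27$, $57$, $67$, and let $\theta=\{1,\dots,6\}$. Here $\det\mathsf A=-4$, and $L$ has type $A_4\times A_1\times A_1$. As shown in \cite[Example 5.3]{CLL2}, Property RD fails at the root $\alpha=\alpha_1+2\alpha_2+\alpha_3+\alpha_7$, because $\la\rho_M,\alpha^\vee\ra=0$. The component of $\alpha^\vee$ in $\fh_\theta$ is nevertheless nonzero, since $\la\alpha_2,\alpha^\vee\ra=1$. By Theorem \ref{main}, the cuspidal series attached to $P_\theta$ are entire.
\end{ex}

\begin{ex}
For $E_{10}$, nine of the ten standard maximal parabolic subgroups have finite-dimensional Levi subgroups. Theorem \ref{main} applies to all nine, at every point of $\Gamma UA_{\mathfrak C}K$. The everywhere convergence theorem of \cite{CGLLM} does not cover this group.
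\end{ex}

\end{document}
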